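\documentclass[a4paper, 11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ured}{U_{\mathrm{red}}}
\newcommand{\Ublue}{U_{\mathrm{blue}}}

\begin{document}

\title{Flexible placements of periodic graphs via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a periodic graph, one can ask whether some periodic placement of it in the plane admits a non-trivial motion that keeps the edge lengths and the periodicity. Dewar answered this in terms of NBAC-colourings when the lattice is fixed, when the graph is 1-periodic, and in two special 2-periodic cases. His proofs use valuations on function fields of algebraic curves and several separate constructions. We derive all of these characterisations from one lemma of linear algebra and one construction, with no algebraic geometry. We also give a three-vertex counterexample to his conjectured characterisation in the general 2-periodic case.
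\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{framework in the plane} is a graph whose vertices have been assigned points of $\R^2$, with adjacent vertices assigned different points. It is \emph{flexible} if the points can be moved continuously, other than by a rigid motion, while every edge keeps its length. For generic points, flexibility of a finite framework is decided by the counts of Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}. A generically rigid graph may still move in special positions. Grasegger, Legersk\'y and Schicho \cite{GLS} showed that a finite connected graph has a flexible placement exactly when it has a \emph{NAC-colouring}: a colouring of its edges that uses both red and blue, and in which neither colour occurs exactly once on a cycle.

Dewar \cite{Dewar} carried this theory over to periodic frameworks, where the role of NAC-colourings is taken by \emph{NBAC-colourings} of the quotient gain graph. His main results characterise the gain graphs that have a flexible placement with a fixed lattice (Theorem \ref{thm:fixed} below) and those that have a flexible 1-periodic placement (Theorem \ref{thm:one}). He also settled two 2-periodic cases (see Theorems \ref{thm:two} and \ref{thm:scissor}).

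The difficult direction in each of these results is to extract a colouring from a motion, and every proof of this step that we know of uses algebraic geometry. In \cite{GLS,Dewar}, one finds a complex algebraic curve of placements and colours the edges by a valuation of its function field. For finite graphs, Schicho \cite[Section 6]{Schicho} instead uses boundary points of a projective compactification. Dewar and Legersk\'y \cite{DL} reach countable graphs by combining valuations with K\H{o}nig's lemma.

This raises a question: can the colouring be obtained directly from the real motion? We shall show that it can. Regard the edge vectors as complex functions of time. A non-constant real function has linearly independent powers, so multiplication by it cannot preserve a finite-dimensional space of functions containing $1$. We apply this to a space spanned by monomials in the edge vectors. Take a smallest monomial that is sent outside the space; the colouring is then obtained by separating its large exponents from its small ones (Lemma \ref{lem:split}). For the converse we give a single formula (Lemma \ref{lem:construct}), which replaces the separate constructions of \cite{Dewar}. We shall not need gain switching, auxiliary vertices, or any result from the literature.

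Several ingredients are borrowed. The complex edge vectors and their conjugates are the functions $W$ and $Z$ of \cite{GLS,Dewar}. The closest statement to Lemma \ref{lem:split} that we know is the lemma in \cite[Section 2]{DL}, proved by valuations, that two edges whose angle changes are separated by a NAC-colouring; our passage from finite to infinite edge sets also follows \cite{DL}. Descent on the Euclidean norm of an exponent vector is an idea from the work of Bieri and Strebel \cite{BS} on metabelian groups, and arguments with chains of tight sets are standard for polyhedra defined by submodular functions \cite{Edmonds}. Lemma \ref{lem:construct} is a periodic form of the grid construction of \cite{GLS}, written in complex notation as in \cite[Section 2]{Schicho}.

The paper is arranged as follows. In Section \ref{sec:prelim} we shall fix our notation, and in Section \ref{sec:NBAC} we shall describe the colourings and prove the key lemmas. The two main theorems are deduced in Sections \ref{sec:fixed} and \ref{sec:one}. Section \ref{sec:two}, which is not needed for them, covers the 2-periodic results and the counterexample. Numbered references to \cite{Dewar} are to its arXiv version.

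\section{Preliminaries}\label{sec:prelim}

\subsection{Gain graphs}

Throughout, $k\in\{1,2\}$.

\begin{definition}
A \emph{$\Z^k$-gain graph} $G$ has a finite non-empty vertex set $V(G)$ and a possibly infinite set $E(G)$ of edges $(v,w,\gamma)$, where $v,w\in V(G)$ and $\gamma\in\Z^k$. The triples $(v,w,\gamma)$ and $(w,v,-\gamma)$ are the two orientations of one edge, and no edge has the form $(v,v,0)$.
\end{definition}

A \emph{walk} $W$ is a sequence of oriented edges $(v_j,v_{j+1},\gamma_j)$, with repetitions allowed, and its \emph{gain} is $\psi(W):=\sum_j\gamma_j$. A \emph{circuit} is a closed walk. A circuit is \emph{balanced} if its gain is $0$, and a gain graph is \emph{balanced} if all its circuits are. We write $\rank(G)$ for the dimension of the subspace of $\R^k$ spanned by the gains of the circuits of $G$.

\subsection{Rigidity and flexibility for $k$-periodic frameworks}

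We shall identify the plane with $\C$.

\begin{definition}
A \emph{$k$-periodic framework} $(G,p,L)$ consists of a $\Z^k$-gain graph $G$, a map $p:V(G)\to\C$ and a real-linear map $L:\R^k\to\C$, such that $p(v)-p(w)-L\gamma\neq0$ for each edge $(v,w,\gamma)$. It is \emph{full} if $L$ is injective.
\end{definition}

Given a continuous path $(p_t,L_t)$, $t\in[0,1]$, starting at $(p,L)$, we define the functions
\begin{align*}
z_e(t):=p_t(v)-p_t(w)-L_t\gamma,\qquad \ell_\mu(t):=L_t\mu
\end{align*}
for every triple $e=(v,w,\gamma)\in V(G)^2\times\Z^k$ and every $\mu\in\R^k$. Reversing $e$ only changes the sign of $z_e$. For each circuit $C=(e_1,\dots,e_r)$ we have
\begin{align}\label{eq:circuit}
z_{e_1}+\dots+z_{e_r}=-\ell_{\psi(C)}.
\end{align}

\begin{definition}
The path is a \emph{flex} if $|z_e|$ is constant for every edge $e$. A flex is \emph{trivial} if $|z_e|$ is constant for every triple $e$. It is a \emph{fixed lattice flex} if $|\ell_\gamma|$ is constant for every $\gamma\in\Z^k$ (equivalently, if the Gram matrix of $L_t$ is constant). A framework is \emph{flexible} if it has a non-trivial flex, and \emph{fixed lattice flexible} if it has a non-trivial fixed lattice flex.
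\end{definition}

Every trivial flex is a fixed lattice flex. We also record the following, which holds because two circles with different centres share at most two points.

\begin{lemma}\label{lem:circles}
Let $z:[0,1]\to\C$ be continuous and let $c\in\C\setminus\{0\}$. If $|z|$ and $|z+c|$ are both constant, then $z$ is constant.
\end{lemma}

\section{NBAC-colourings and flexibility in the plane}\label{sec:NBAC}

\subsection{NBAC-colourings}

Suppose each edge of $G$ is coloured red or blue. A circuit is \emph{red} if all its edges are red, and \emph{almost red} if exactly one of its edges, counted with multiplicity, is blue. \emph{Blue} and \emph{almost blue} circuits are defined symmetrically. A \emph{red component} is a component of the graph on $V(G)$ formed by the red edges.

\begin{definition}[\cite{Dewar}]
An \emph{NBAC-colouring} is a surjective colouring with no balanced almost red circuit and no balanced almost blue circuit. It is a \emph{fixed lattice NBAC-colouring} if, possibly after exchanging the colours, all red circuits are balanced and no circuit is almost blue. For $k=1$, it is a \emph{flexible 1-lattice NBAC-colouring} if all red circuits and all blue circuits are balanced.
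\end{definition}

We shall handle these together by means of the next definition.

\begin{definition}
Let $A,B$ be subspaces of $\R^k$. A colouring, not necessarily surjective, is an \emph{$(A,B)$-colouring} if
\begin{enumerate}[(i)]
\item every red circuit, and no almost red circuit, has its gain in $A$, and
\item every blue circuit, and no almost blue circuit, has its gain in $B$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:dictionary}
Up to exchanging colours, the fixed lattice NBAC-colourings are exactly the surjective $(0,\R^k)$-colourings. For $k=1$, the flexible 1-lattice NBAC-colourings are exactly the surjective $(0,0)$-colourings. A balanced graph has no loops, so colouring all its edges red gives a $(0,B)$-colouring for every $B$.
\end{remark}

\subsection{Key tools}

Our first lemma makes no reference to graphs.

\begin{lemma}\label{lem:split}
Let $(z_e)_{e\in E}$ be a finite or countable family of continuous functions $[0,1]\to\C$, each of constant non-zero modulus. Let $\varphi$ be a complex linear combination of them such that $|\varphi|$ is not constant. Then the members of the family can be coloured red and blue so that the complex spans $\Ured$ and $\Ublue$ of the two colour classes satisfy the following:
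\begin{enumerate}[(i)]
\item no $z_e$ lies in both $\Ured$ and $\Ublue$;
\item $\varphi$ lies in neither $\Ured$ nor $\Ublue$.
\end{enumerate}
\end{lemma}

\begin{proof}
After scaling we have $|z_e|=1$, and so $\overline{z_e}=z_e^{-1}$. For $S\subset E$, write $U(S)$ for the span of $\{z_e:e\in S\}$. We first suppose that $m:=|E|$ is finite.

For $n\in\Z^E$, put $n(S):=\sum_{e\in S}n_e$ and $z^n:=\prod_{e\in E}z_e^{n_e}$. Define
\begin{align*}
P:=\left\{n\in\Z^E:\ n(E)=0,\ \ n(S)\leq|S|\,(m-|S|)\text{ for all }S\subset E\right\}
\end{align*}
(the lattice points of a permutohedron), and let $M$ be the span of the functions $z^n$ with $n\in P$. The set $P$ contains $0$, and it is finite since $|n_e|\leq m-1$ on $P$. Thus $M$ is finite-dimensional and contains $1$. As $|\varphi|^2$ takes infinitely many values, its powers are linearly independent, and so $|\varphi|^2M\not\subset M$. We may therefore choose $n\in P$, with $\sum_e n_e^2$ as small as possible, such that
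\begin{align*}
F:=|\varphi|^2z^n\notin M.
\end{align*}

Call $S$ \emph{tight} if $n(S)=|S|(m-|S|)$; both $\emptyset$ and $E$ are tight. Suppose $S$ is tight, $h\in S$ and $g\notin S$. The inequalities for $S\setminus\{h\}$ and $S\cup\{g\}$ give $n_h\geq m-2|S|+1$ and $n_g\leq m-2|S|-1$, hence
\begin{align}\label{eq:gap}
n_h\geq n_g+2.
\end{align}
In particular, no other tight set can contain $g$ and omit $h$, so the tight sets form a chain. For any $g,h\in E$, let $n^{gh}$ be obtained from $n$ by adding $1$ at $g$ and subtracting $1$ at $h$. Then $z^{n^{gh}}=z^nz_g\overline{z_h}$, and by integrality,
\begin{align}\label{eq:move}
n^{gh}\in P\quad\text{whenever every tight set containing $g$ also contains $h$.}
\end{align}

Let $S$ be the largest tight set with $\varphi\notin U(S)$, and let $T$ be the next tight set in the chain, so that $\varphi\in U(T)$. These exist because $\varphi\in U(E)\setminus U(\emptyset)$. Colour $S$ red and $E\setminus S$ blue. A tight set containing some $g\notin S$ must contain $T$, so by (\ref{eq:move}),
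\begin{align}\label{eq:inP}
n^{gh}\in P\quad\text{for all $g\notin S$ and $h\in T$.}
\end{align}

(i): If $g\notin S$ and $h\in S$, then $n^{gh}$ lies in $P$ by (\ref{eq:inP}), and it has a smaller sum of squares than $n$ by (\ref{eq:gap}). Our choice of $n$ now gives $Fz_g\overline{z_h}\in M$. By linearity, $Fu\overline{v}\in M$ for all $u\in\Ublue$ and $v\in\Ured$. If some $z_e$ lay in both spans, then $u=v=z_e$ would give $F\in M$, a contradiction.

(ii): We have $\varphi\notin\Ured$ by the choice of $S$. By (\ref{eq:inP}) and linearity, $z^nu\overline{v}\in M$ for all $u\in\Ublue$ and $v\in U(T)$. If $\varphi\in\Ublue$, then $u=v=\varphi$ would again give $F\in M$.

Finally, suppose $E$ is infinite. Write it as the union of finite sets $E_1\subset E_2\subset\cdots$ with $\varphi\in U(E_1)$, and colour each $E_j$ as above. Along a diagonal subsequence, the colour of each $e\in E$ is eventually constant. The limiting colouring satisfies (i) and (ii), since a failure of either would involve only finitely many members of the family.
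\end{proof}

The next lemma converts property (i) into a statement about circuits.

\begin{lemma}\label{lem:colour}
Fix a flex of $(G,p,L)$. Consider the family $(z_e)_{e\in E(G)}$, with one orientation chosen for each edge, possibly enlarged by some further functions. Any colouring of this family that satisfies Lemma \ref{lem:split}(i) restricts to an $(A,B)$-colouring of $G$, where
\begin{align*}
A:=\{\gamma\in\R^k:\ell_\gamma\in\Ured\},\qquad B:=\{\gamma\in\R^k:\ell_\gamma\in\Ublue\}.
\end{align*}
\end{lemma}

\begin{proof}
By (\ref{eq:circuit}), every red circuit has its gain in $A$. If an almost red circuit with blue edge $e$ had its gain in $A$, then (\ref{eq:circuit}) would put $z_e$ in $\Ured$ as well as in $\Ublue$. The same argument applies with the colours exchanged.
\end{proof}

We now turn to the construction. Here $\R^k$ is regarded as a subset of $\R^2=\C$.

\begin{lemma}\label{lem:construct}
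Suppose $G$ has an $(A,B)$-colouring with $A\cap B=0$, and let $X,Y:\R^k\to\R^k$ be the orthogonal projections with kernels $A,B$ respectively. Then some full framework $(G,p,L)$ has a flex with
\begin{align*}
L_t=X+e^{it}Y,
\end{align*}
in which $z_e$ is constant for every blue edge and a constant multiple of $e^{it}$ for every red edge.
\end{lemma}

\begin{proof}
For each red component $R$, choose a root vertex and a number $c_R\in\C$, taking the numbers $c_R$ from distinct cosets of the countable group $X(\Z^k)$. For each vertex $v$ of $R$, choose a red walk $W_v$ from $v$ to the root, and set $x(v):=c_R+X\psi(W_v)$. We claim that for each edge $e=(v,w,\gamma)$,
\begin{align*}
x_e:=x(v)-x(w)-X\gamma\quad\text{is zero if and only if $e$ is red.}
\end{align*}
If $v$ and $w$ lie in different red components, then $e$ is blue, and $x_e\neq0$ by the choice of cosets. Otherwise $x_e=-X\psi(C)$, where the circuit $C$ consists of $e$, then $W_w$, then the reverse of $W_v$. This circuit is red if $e$ is red and almost red if $e$ is blue, which proves the claim.

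In the same way we obtain $y:V(G)\to\C$ such that $y_e:=y(v)-y(w)-Y\gamma$ is zero if and only if $e$ is blue. Put
\begin{align*}
p_t:=x+e^{it}y,\qquad L_t:=X+e^{it}Y.
\end{align*}
Then $z_e(t)=x_e+e^{it}y_e$, and exactly one of $x_e,y_e$ is non-zero. Hence $(G,p_0,L_0)$ is a framework and $(p_t,L_t)$ is a flex of the stated form. The framework is full, since $\langle L_0\gamma,\gamma\rangle=|X\gamma|^2+|Y\gamma|^2$ vanishes only for $\gamma\in A\cap B=0$.
\end{proof}

\section{Characterising fixed lattice flexible frameworks}\label{sec:fixed}

Our first goal is \cite[Theorem 4.1]{Dewar}.

\begin{theorem}\label{thm:fixed}
Let $k\in\{1,2\}$, and let $G$ be a connected $\Z^k$-gain graph with at least one edge. Some full framework $(G,p,L)$ is fixed lattice flexible if and only if $G$ has a fixed lattice NBAC-colouring or is balanced.
\end{theorem}

\begin{remark}
The only connected graph omitted is a single vertex with no edges. It has to be left out of the statement in \cite{Dewar} too, since it is balanced and all its fixed lattice flexes are trivial.
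\end{remark}

\subsection{Necessary conditions for fixed lattice flexibility}

\begin{lemma}\label{lem:fixed}
If $G$ is connected and the full framework $(G,p,L)$ is fixed lattice flexible, then $G$ has a fixed lattice NBAC-colouring or is balanced.
\end{lemma}

\begin{proof}
Take a non-trivial fixed lattice flex, and fix a non-zero $\mu\in\Z^k$. After multiplying $p_t$ and $L_t$ by the unit complex number $\ell_\mu(0)/\ell_\mu(t)$, we may assume that $\ell_\mu$ is a non-zero constant. For each $\gamma\in\Z^k$, both $|\ell_\gamma|$ and $|\ell_\gamma+\ell_\mu|$ are constant, so $\ell_\gamma$ is constant by Lemma \ref{lem:circles}. Thus $L_t=L$ for all $t$.

Some edge $a$ has $z_a$ non-constant; otherwise, as $G$ is connected, all differences $p_t(v)-p_t(w)$ would be constant and the flex would be trivial. By Lemma \ref{lem:circles}, $\varphi:=z_a+1$ has non-constant modulus. Apply Lemma \ref{lem:split} to $\varphi$ and the family $(z_e)_{e\in E(G)}$ enlarged by the constant function $1$. We may suppose that this extra member is blue, so $1\in\Ublue\setminus\Ured$. As $\ell_\gamma$ is a non-zero constant for every non-zero $\gamma\in\R^k$, Lemma \ref{lem:colour} gives a $(0,\R^k)$-colouring of $G$.

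The edge $a$ is red, because $\varphi\notin\Ublue$. If every edge is red, then $G$ is balanced. Otherwise the colouring is surjective, and so it is a fixed lattice NBAC-colouring.
\end{proof}

\subsection{Constructing fixed lattice flexible frameworks}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Necessity is Lemma \ref{lem:fixed}. Conversely, under either condition, Remark \ref{rem:dictionary} provides a $(0,\R^k)$-colouring with a red edge $a=(v,w,\gamma)$. In Lemma \ref{lem:construct} the map $X$ is now the identity and $Y=0$, so we obtain a fixed lattice flex in which $z_a$ is not constant. For any non-zero $\mu\in\Z^k$, the function $z_{(v,w,\gamma-\mu)}=z_a+\mu$ has non-constant modulus by Lemma \ref{lem:circles}. Hence the flex is non-trivial.
\end{proof}

\section{Characterising flexible 1-periodic frameworks}\label{sec:one}

We next prove \cite[Theorem 5.1]{Dewar}.

\begin{theorem}\label{thm:one}
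Let $G$ be a connected $\Z$-gain graph. Some full framework $(G,p,L)$ is flexible if and only if at least one of the following holds:
\begin{enumerate}[(i)]
\item $G$ has a fixed lattice NBAC-colouring;
\item $G$ has a flexible 1-lattice NBAC-colouring;
\item $G$ is balanced.
\end{enumerate}
\end{theorem}

\subsection{Necessary conditions for a flexible lattice}

The argument is the same for both values of $k$.

\begin{lemma}\label{lem:moving}
If $\rank(G)=k$ and $(G,p,L)$ has a flex that is not a fixed lattice flex, then $G$ has a surjective $(A,B)$-colouring with $A$ and $B$ proper subspaces of $\R^k$.
\end{lemma}

\begin{proof}
Choose $\mu\in\Z^k$ with $|\ell_\mu|$ non-constant. Since $\mu$ is a linear combination of gains of circuits, (\ref{eq:circuit}) shows that $\ell_\mu$ is in the span of $(z_e)_{e\in E(G)}$. Apply Lemmas \ref{lem:split} and \ref{lem:colour} with $\varphi:=\ell_\mu$. As $\varphi$ lies in neither $\Ured$ nor $\Ublue$, both colours occur and $\mu\notin A\cup B$.
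\end{proof}

\subsection{Constructing flexible 1-periodic frameworks}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose $G$ is not balanced and some full framework $(G,p,L)$ has a non-trivial flex. If this is a fixed lattice flex, then (i) holds by Lemma \ref{lem:fixed}. If not, Lemma \ref{lem:moving} gives a surjective $(0,0)$-colouring, and (ii) holds.

Conversely, (i) gives a flexible full framework by Theorem \ref{thm:fixed}. Under (ii) or (iii), $G$ has a $(0,0)$-colouring by Remark \ref{rem:dictionary}. Lemma \ref{lem:construct} then gives a flex with $\ell_1(t)=1+e^{it}$. This has non-constant modulus, so the flex is non-trivial.
\end{proof}

\section{Flexible 2-periodic frameworks}\label{sec:two}

For a colouring $\delta$ of a $\Z^2$-gain graph, let $A_\delta$ and $B_\delta$ be the subspaces spanned by the gains of the red circuits and of the blue circuits respectively. Note that if $\delta$ is an $(A,B)$-colouring, then it is an $(A_\delta,B_\delta)$-colouring, with $A_\delta\subset A$ and $B_\delta\subset B$.

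\begin{definition}\label{def:types}
A surjective colouring $\delta$ is a \emph{flexible 2-lattice NBAC-colouring} if it is an $(A_\delta,B_\delta)$-colouring and both subspaces have dimension at most $1$. It has \emph{type 1} if $A_\delta=B_\delta=0$, \emph{type 3} if $A_\delta=B_\delta\neq0$, and \emph{type 2} if $A_\delta\neq B_\delta$.
\end{definition}

These are the three types of \cite{Dewar}, where the vectors $\alpha,\beta$ used there are taken to be primitive or zero; see Remark \ref{rem:primitive}.

\subsection{General graphs and graphs with loops}

The following contains \cite[Theorem 7.5]{Dewar}. It also contains the necessary condition of \cite[Lemma 6.5]{Dewar}, except for the assertion there that the colouring is \emph{active}, i.e.~comes from a valuation.

\begin{theorem}\label{thm:two}
Let $G$ be a connected $\Z^2$-gain graph, and consider the conditions:
\begin{enumerate}[(i)]
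\item $G$ has a fixed lattice NBAC-colouring;
\item $\rank(G)<2$;
\item $G$ has a flexible 2-lattice NBAC-colouring of type 1 or 2;
\item $G$ has a flexible 2-lattice NBAC-colouring of type 3.
\end{enumerate}
Each of (i)--(iii) implies that some full framework $(G,p,L)$ is flexible, and the existence of such a framework implies one of (i)--(iv). If $G$ has a loop, then types 1 and 3 do not occur, so the characterisation is exact.
\end{theorem}

\begin{proof}
Case (i) is covered by Theorem \ref{thm:fixed}. In cases (ii) and (iii) there is an $(A,B)$-colouring with $A,B$ proper and $A\cap B=0$; for (ii), colour every edge red and take $(A,B)=(A_\delta,0)$. Choose $\gamma\in\Z^2\setminus(A\cup B)$. In the flex of Lemma \ref{lem:construct}, $|\ell_\gamma(t)|=|X\gamma+e^{it}Y\gamma|$ is not constant, so the flex is non-trivial.

If $\rank(G)=2$ and some full framework is flexible, then Lemma \ref{lem:fixed} gives (i) or Lemma \ref{lem:moving} gives (iii) or (iv). Finally, a red loop is both a red circuit and an almost blue circuit, so its gain lies in $A_\delta\setminus B_\delta$ for any flexible 2-lattice NBAC-colouring $\delta$. Blue loops are symmetric.
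\end{proof}

\subsection{Scissor flexes}

A flex is a \emph{scissor flex} if there are linearly independent $\alpha,\beta\in\Z^2$ for which $|\ell_\alpha|$ and $|\ell_\beta|$ are constant and $|\ell_\alpha+\ell_\beta|$ is not.

\begin{theorem}\label{thm:scissor}
Let $G$ be a connected $\Z^2$-gain graph of rank $2$. Some full framework $(G,p,L)$ has a scissor flex if and only if $G$ has a flexible 2-lattice NBAC-colouring of type 1 or 2.
\end{theorem}

This is \cite[Theorem 7.9]{Dewar}. There, a type 1 colouring is also required to have no almost red circuit with gain in $\Z\alpha$ and no almost blue circuit with gain in $\Z\beta$, for some independent $\alpha,\beta$. The proof shows that this always holds.

\begin{proof}
Given a scissor flex, apply Lemmas \ref{lem:split} and \ref{lem:colour} with $\varphi:=\ell_\alpha+\ell_\beta$, enlarging the family by $\ell_\alpha$ and $\ell_\beta$. The two new members receive different colours, as $\varphi$ is in neither span; say $\ell_\alpha$ is red. Then $\alpha\in A\setminus B$ and $\beta\in B\setminus A$, so $A=\R\alpha$ and $B=\R\beta$. Since $\rank(G)=2$, both colours occur in $G$, and the colouring has type 1 or 2.

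Conversely, let $\delta$ have type 1 or 2, and put $(A,B):=(A_\delta,B_\delta)$. Suppose $B=0$. An almost blue circuit consists of a red edge from some $v$ to some $w$, together with a blue walk back. The pair $(v,w)$ determines the gain of the walk, and determines the gain of the edge modulo $A$. Hence the gains of all almost blue circuits, which are non-zero, lie within some distance $D$ of $A$. Choose $\beta$ of the form $(1,N)$ or $(N,1)$, with $N\in\Z$, at distance greater than $D$ from $A$. The integer points of $\R\beta$ are the integer multiples of $\beta$, so we may replace $B$ by $\R\beta$. We then treat the case $A=0$ in the same way.

Thus $\delta$ is an $(\R\alpha,\R\beta)$-colouring for some independent $\alpha,\beta\in\Z^2$. The flex of Lemma \ref{lem:construct} has $\ell_\alpha(t)=e^{it}Y\alpha\neq0$ and $\ell_\beta(t)=X\beta\neq0$, so it is a scissor flex.
\end{proof}

\subsection{Type 3 colourings}

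It was conjectured in \cite{Dewar} that condition (iv) of Theorem \ref{thm:two} is also sufficient. The next example refutes this, and with it \cite[Conjectures 6.1, 6.13 and 6.14]{Dewar}. It does not decide whether one of (i)--(iii) is always necessary \cite[Conjecture 6.15]{Dewar}.

\begin{proposition}\label{prop:counter}
There is a connected $\Z^2$-gain graph on three vertices that has a type 3 colouring and no flexible full framework.
\end{proposition}

\begin{proof}
Take vertices $0,1,2$, and for each pair $i<j$ take the edges
\begin{align*}
\text{red:}&\quad a_{ij}:=(i,j,(0,0)), && b_{ij}:=(i,j,(-1,0)),\\
\text{blue:}&\quad a'_{ij}:=(i,j,(0,j-i)), && b'_{ij}:=(i,j,(-1,j-i)).
\end{align*}
The second coordinate of the gain of a walk from $i$ to $j$ is $0$ if the walk is red, and $j-i$ if it is blue. As there are no loops, this coordinate is non-zero for every almost red or almost blue circuit. Each colour has a circuit of gain $(1,0)$. Hence the colouring has type 3, and the graph has rank $2$.

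If three continuous functions of constant non-zero modulus satisfy $u+v=w$, then Lemma \ref{lem:circles} shows that $v/u$ is constant, so all three are proportional. In any flex of a full framework we have
\begin{align*}
z_{a_{01}}+z_{a_{12}}=z_{a_{02}},\qquad z_{b_{01}}+z_{a_{12}}=z_{b_{02}},\qquad z_{a_{01}}+z_{b_{12}}=z_{b_{02}},
\end{align*}
so the six red edge functions are proportional. The same equations hold for the blue edges. The non-zero function $\ell_{(1,0)}=z_{b_{01}}-z_{a_{01}}=z_{b'_{01}}-z_{a'_{01}}$ is a multiple of both $z_{a_{01}}$ and $z_{a'_{01}}$, so all twelve edge functions are proportional. Since the graph is connected and has rank $2$, their span contains $z_e$ for every triple $e$. The flex is therefore trivial.
\end{proof}

\begin{remark}\label{rem:primitive}
In \cite{Dewar}, type 2 is defined using subgroups $\Z\alpha$ and $\Z\beta$ in place of our subspaces. The vectors must be read as primitive for the results there to hold. Indeed, take red edges $(u,v,(0,0))$, $(u,u,(2,0))$ and blue edges $(u,v,(1,0))$, $(u,v,(1,1))$, $(u,u,(0,1))$. This colouring would have type 2 if $\alpha=(2,0)$, $\beta=(0,1)$ were allowed. However, the loops keep $|\ell_{(1,0)}|$ and $|\ell_{(0,1)}|$ constant, and so the argument of Proposition \ref{prop:counter} shows that every flex is trivial.
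\end{remark}

\end{document}
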